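\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\md}{\mathrm{mid}}
\newcommand{\hi}{\mathrm{hi}}
\DeclareMathOperator{\sgn}{sgn}

\title{Local wellposedness of Chern-Simons-Schr\"odinger
by two-body smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu, Smith and Tataru that the planar
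Chern-Simons-Schr\"odinger system in the heat gauge is locally wellposed, with
Lipschitz dependence, for small data in $H^s$, $s>0$. We first prove the same
statement in the Coulomb gauge, where the cubic nonlinearity is an angular
derivative acting on a pair of particles. One explicit gauge transformation
then yields the heat gauge.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The Chern-Simons-Schr\"odinger system of Jackiw and Pi \cite{JP} models a gas
of planar particles that carry magnetic flux. Its unknowns are a complex field
$\phi$ and a real one-form $A=(A_t,A_x)$, $A_x=(A_1,A_2)$, on $\R^{1+2}$. With
$D_\alpha=\partial_\alpha+iA_\alpha$ and $J_j=\Im(\bar\phi D_j\phi)$, the
equations are
\begin{equation}\label{CSS}
\begin{cases}
D_t\phi=iD_jD_j\phi+ig|\phi|^2\phi,\\
\partial_tA_1-\partial_1A_t=-J_2,\\
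\partial_tA_2-\partial_2A_t=J_1,\\
\partial_1A_2-\partial_2A_1=-\tfrac12|\phi|^2.
\end{cases}
\end{equation}
Here $g\in\R$ is fixed, and a repeated index $j$ is summed over $1,2$. Gauge
transformations $(\phi,A)\mapsto(e^{-i\theta}\phi,A+d\theta)$ preserve
solutions. So does the scaling $\phi\mapsto\lambda\phi(\lambda^2t,\lambda x)$,
which leaves the conserved charge $\int|\phi|^2dx$ unchanged. The critical space
is thus $L^2$.

In the Coulomb gauge, local wellposedness was proved in $H^2$ by Berg\'e, de
Bouard and Saut \cite{BBS}, and in $H^s$, $s\ge1$, by Lim \cite{Lim}, who
bounds differences of solutions in $H^{s-1}$. Global results are available for
small localized data \cite{OP} and for equivariant data \cite{LS}. Without
symmetry, the whole range $s>0$ was reached for small data by Liu, Smith and
Tataru \cite{LST}, in the heat gauge. Their proof, the only one we know of, uses
$U^p$ and $V^p$ spaces in both temporal and lateral directions, angular spaces
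with arbitrary centers, and a case analysis of forms of degree four and six.

Our aim is to prove their theorem by simpler means. We work in the Coulomb
gauge, with the ordinary $X^{s,b}$ spaces, and change gauge at the end. There
are three main steps.

\begin{enumerate}
\item The cubic terms are the action of $|z|^{-2}\partial_\omega$ on the
two-particle function $\phi(x)\phi(y)$, where $z=x-y$ has polar angle $\omega$.
A linear smoothing identity in $z$ therefore bounds them at all frequencies at
once. This includes the high-high to low interactions that had been the
obstacle to using the Coulomb gauge.

\item That bound costs $\eps$ derivatives, which matters only when a wave of
frequency $\lambda$ moves in a field generated by frequencies below
$\lambda^{1/4}$. For such a wave, a one dimensional Morawetz identity gives a
bound with no loss.

\item The difference of two such fields decays only like $|x|^{-1}$. However,
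it is a gradient up to a short range error, and a multiplier removes the
gradient. This gives the Lipschitz bound.
\end{enumerate}

The tools have earlier sources. The two-body operator in (1) is the
Aharonov-Bohm interaction of anyons; see \cite{JP,GL}. The smoothing identity
belongs to the angular Kato estimates of Hoshiro and Sugimoto \cite{Ho,Su};
see \cite{BS} for such identities. The identity in (2) is of the type found by
Planchon and Vega \cite{PV}. Its use for paradifferential equations follows
Ifrim and Tataru \cite{IT}, and keeping the magnetic term in the principal
operator follows Lim \cite{Lim}. Step (3) is in the tradition of the gauge
transforms of \cite{HO,TaoBO} and the directional phases of \cite{IK}. From
\cite{LST} we take the insights that angular derivatives govern the long range
field, and that local smoothing bounds the heat potentials pointwise. No
estimate of \cite{LST} or \cite{Lim} is used.

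%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gauge selection}

Let
\[
K(z)=\frac1{4\pi}\frac{(z_2,-z_1)}{|z|^2}
\]
be the kernel of $\frac12(\partial_2,-\partial_1)\Delta^{-1}$. The \emph{heat
gauge}, which \cite{LST} adopted from Demoulini \cite{De}, and the initial
conditions that go with it are
\begin{equation}\label{heat}
A_t=\partial_jA_j;\qquad
\phi(0)=\phi_0,\quad A_t(0)=0,\quad A_x(0)=K*|\phi_0|^2.
\end{equation}
The \emph{Coulomb gauge} is
\begin{equation}\label{coulomb}
A_x=K*|\phi|^2,\qquad A_t=-2K_j*J_j.
\end{equation}
We call a solution on $[0,1]$ \emph{smooth} if $\phi\in C^1([0,1];H^\infty)$
and $A\in C^1([0,1];C_b^\infty)$. Here $H^\infty=\bigcap_k H^k$, and
$C_b^\infty$ consists of the functions whose derivatives of all orders are
bounded.

The first equation in \eqref{CSS} implies $\partial_t|\phi|^2+2\partial_jJ_j=0$.
Given this relation, differentiation shows that the right hand sides of
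\eqref{coulomb} solve the other three equations.

\begin{lem}\label{l:gauge}
The smooth solutions of \eqref{CSS}, \eqref{heat} are exactly the pairs
$(e^{-i\theta}\phi,A+d\theta)$, where $(\phi,A)$ is a smooth solution in the
Coulomb gauge with $\phi(0)=\phi_0$, and
\begin{equation}\label{theta}
\theta(t)=-\int_0^te^{(t-t')\Delta}A_t(t')\,dt'.
\end{equation}
\end{lem}

\begin{proof}
Since $\partial_jA_j=0$, the heat gauge condition for $A+d\theta$ reads
$(\partial_t-\Delta)\theta=-A_t$. The only bounded solution with $\theta(0)=0$
is \eqref{theta}, and with it the initial conditions hold as well.

Conversely, let $(\tilde\phi,\tilde A)$ be a smooth solution of \eqref{CSS},
\eqref{heat}. Define $A$ by \eqref{coulomb}, using the density and current of
$(\tilde\phi,\tilde A)$. Then $\tilde A-A$ is closed and its spatial part
vanishes at $t=0$. So it equals $d\theta$ with
$\theta=\int_0^t(\tilde A_t-A_t)\,dt'$. Density and current are gauge
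invariant, hence $(e^{i\theta}\tilde\phi,A)$ is a Coulomb solution, and
$\theta$ is given by \eqref{theta}.
\end{proof}

\begin{thm}\label{t:main}
Let $s>0$. There are $\eta_0>0$ and a Lipschitz map $\phi_0\mapsto\phi$ from
$\{\|\phi_0\|_{H^s}<\eta_0\}$ to $C([0,1];H^s(\R^2))$ with the following
properties.
\begin{enumerate}
\item[(a)] If $\phi_0\in H^\infty$, then \eqref{CSS}, \eqref{heat} has exactly
one smooth solution on $[0,1]$, and $\phi$ is its scalar field.
\item[(b)] Every sequence of smooth solutions whose data converge to $\phi_0$
in $H^s$ converges to $\phi$ in $C([0,1];H^s)$. The potentials converge as
distributions.
\end{enumerate}
The same statement holds in the Coulomb gauge.
\end{thm}

The heat gauge statement is the main theorem of \cite{LST}. As there, the
solution for rough data is the unique uniform limit of smooth solutions, and
the nonlinearity is defined by continuous extension. Indeed, by (b) the linear
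part of each equation in \eqref{CSS} converges as a distribution, hence so does
its nonlinear part, and the limit does not depend on the sequence. Our argument
does not reach $s=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reductions using the Coulomb gauge}

From now on $A$ is given by \eqref{coulomb}. We write $\|\cdot\|_p$ for the
norm of $L^p(\R^2)$. Since $K$ is divergence free and $|K(z)|\ls|z|^{-1}$,
\begin{gather}
K_j*(\bar w\,\partial_jv)=-K_j*(v\,\partial_j\bar w),\label{null}\\
\|K*F\|_\infty\ls\|F\|_1^{1/2}\|F\|_\infty^{1/2}.\label{Kinfty}
\end{gather}
By \eqref{null},
\begin{equation}\label{At}
A_t=2iK_j*(\bar\phi\,\partial_j\phi)-2K_j*(A_j|\phi|^2),
\end{equation}
and both terms are real. With $\cL=i\partial_t+\Delta$, the system becomes the
single equation
\begin{equation}\label{eq}
\cL\phi=\cC(\phi,\phi,\phi)+\cQ(\phi),
\end{equation}
where
\begin{align}
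\cC(u,v,w)&=-2i\big(K_j*(v\bar w)\big)\partial_ju
+2i\big(K_j*(\bar w\,\partial_jv)\big)u,\label{C}\\
\cQ(\phi)&=|A_x|^2\phi-2\big(K_j*(A_j|\phi|^2)\big)\phi-g|\phi|^2\phi.\label{Q}
\end{align}
For smooth data the energy method applies, as in \cite{BBS}.

\begin{lem}\label{l:smooth}
For $\phi_0\in H^\infty$, equation \eqref{eq} has a unique maximal solution
$\phi\in C^1([0,T^*);H^\infty)$. If $T^*<\infty$, then $\|\phi(t)\|_{H^3}$ is
unbounded. If $T<T^*$, then the solutions with data near $\phi_0$ in $H^\infty$
exist on $[0,T]$ and depend continuously on the data in $C^1([0,T];H^\infty)$.
\end{lem}

\begin{proof}
The equation is $\cL\phi+2iA_x\cdot\nabla\phi=(A_t+|A_x|^2-g|\phi|^2)\phi$,
with $A$ real and $\partial_jA_j=0$. Let $\phi,\phi'$ be solutions bounded by
$M$ in $H^3$, and let $k\ge3$ be an integer. By \eqref{Kinfty} and the bound
$\|K*F\|_{\dot H^k}\ls\|F\|_{\dot H^{k-1}}$,
\[
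\|A_x\|_{W^{1,\infty}}+\|A_t\|_\infty\le C(M),\qquad
\|A\|_{\dot H^k}\le C_k(M)\|\phi\|_{H^k}.
\]
Also $\|A'-A\|_4\le C(M)\|\phi'-\phi\|_2$. This follows from
$\|K*F\|_4\ls\|F\|_{4/3}$, once \eqref{null} has moved the derivative off
$\phi'-\phi$. The Moser product and commutator inequalities now give
\[
\tfrac{d}{dt}\|\phi\|_{H^k}\le C_k(M)\|\phi\|_{H^k},\qquad
\tfrac{d}{dt}\|\phi'-\phi\|_2\le C(M)\|\phi'-\phi\|_2.
\]
The same bounds hold for the Friedrichs regularizations of \eqref{eq}, which
gives existence for a time depending only on $\|\phi_0\|_{H^3}$. The second
bound gives uniqueness. Interpolation between the two, with a continuity
argument for the $H^3$ norm, gives the last assertion.
\end{proof}

It remains to prove estimates for smooth solutions, and to estimate
\eqref{theta}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Function spaces}

We fix
\[
\sigma=\min(s,1),\qquad \eps=\frac{\sigma}{20},\qquad
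b=\frac12+\frac{\eps}{10},\qquad \frac1q=\frac12-\eps.
\]
Constants may depend on $s$, $g$ and the regularity index $r$ being considered.
Space-time norms are taken over $[0,1]\times\R^2$, and ``frequency'' always
means spatial frequency.

Let $\chi$ be a smooth radial function with $0\le\chi\le1$, equal to $1$ for
$|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $P_{\le\alpha}$ have symbol
$\chi(\xi/\alpha)$. Put $P_1=P_{\le1}$ and
$P_\alpha=P_{\le\alpha}-P_{\le\alpha/2}$ for dyadic $\alpha\ge2$. We have
\begin{equation}\label{kernel}
|e^{t\Delta}P_{\le\alpha}K(z)|\ls\min(\alpha,|z|^{-1}),\qquad t\ge0,
\end{equation}
because $|\hat K|\ls|\xi|^{-1}$, and convolution with any $L^1$-normalized
dilate of a Schwartz function preserves the bound $|z|^{-1}$ up to a constant.

Let $\|h\|_{\Lambda^r}=\sup_\alpha\alpha^r\|P_\alpha h\|_\infty$. For $r'>r>0$,
the space $\Lambda^{r'}$ is a Banach algebra, and
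\begin{equation}\label{products}
\begin{gathered}
\|fh\|_{H^r}\ls\|f\|_{H^r}\|h\|_{\Lambda^{r'}},\qquad
\|fh\|_{H^r}\ls\|f\|_{H^r}\|h\|_\infty+\|f\|_\infty\|h\|_{H^r},\\
\Big(\sum_\alpha\alpha^{2r}\|P_\alpha(fh)\|_1^2\Big)^{1/2}
\ls\|f\|_{H^r}\|h\|_2+\|f\|_2\|h\|_{H^r}.
\end{gathered}
\end{equation}
These standard facts all follow from H\"older's inequality and the relation
$P_\alpha(P_{\le\alpha/16}f\cdot P_{\le\alpha/16}h)=0$ for $\alpha\ge2$.

\subsection{The main spaces}
Let $\|u\|_{X^{r,\beta}}=\|e^{-it\Delta}u\|_{H^\beta_t(\R;H^r_x)}$. Let $X^r$ be
the space of restrictions to $[0,1]$ of functions in $X^{r,b}$, and put
\[
X=X^0,\qquad \|F\|_Y=\|\mathbf 1_{[0,1]}F\|_{X^{0,b-1}},\qquad
\|u\|_{E^r}=\|u\|_{L^\infty H^r}+\|u\|_{X^{r-\eps}}.
\]
We use the following classical facts; see \cite[\S2.3, \S2.6]{Tao}. First,
\begin{equation}\label{duhamel}
\|u\|_{L^\infty L^2}\ls\|u\|_X\ls\|u(0)\|_2+\|\cL u\|_Y.
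\end{equation}
Second, Fourier inversion in $t$ writes any $u\in X$ as
\begin{equation}\label{transfer}
u=\int_\R e^{it\tau}u_\tau\,d\tau,\qquad
\int_\R\log(2+|\tau|)\,\|u_\tau(0)\|_2\,d\tau\ls\|u\|_X,
\end{equation}
where the $u_\tau$ are free waves (that is, $\cL u_\tau=0$) with frequencies in
the frequency support of $u$. Third,
\begin{equation}\label{strichartz}
\|u\|_{L^qL^\infty}\ls\|u\|_{E^\sigma},\qquad
\|F\|_Y\ls\|F\|_{L^{q/2}L^2}.
\end{equation}
The first bound is the $L^qL^{1/\eps}$ Strichartz estimate followed by Sobolev
embedding. The second is dual to $H^{1-b}(\R)\subset L^{1/(2\eps)}(\R)$.

Fourth, interpolate between $X^{0,-b}$ and $L^2$, noting that
$(2b-1)/b\le2\eps/5$. For $\lambda\ge1$ and $M\ge1$ this gives
\begin{equation}\label{interp}
\sup_{\|v\|_X\le1}\Big|\int_0^1\langle F,v\rangle\,dt\Big|\le M,\quad
\|F\|_{L^2L^2}\le\lambda^2
\quad\Longrightarrow\quad\|F\|_Y\ls M\lambda^{4\eps/5}.
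\end{equation}
We shall use this together with a crude consequence of \eqref{Kinfty} and
Bernstein's inequality: for functions with frequencies $\ls\lambda$,
\begin{equation}\label{crude}
\|\cC(u,v,w)\|_2\ls\lambda^2\|u\|_2\|v\|_2\|w\|_2.
\end{equation}

Finally, if $u$ has frequencies in the support of the symbol of $P_\lambda$,
then for all $x\in\R^2$ and $R>0$,
\begin{equation}\label{locsm}
\int_0^1\!\!\int_{|y-x|\le R}|u|^2\,dy\,dt\ls R\lambda^{-1}\|u\|_X^2.
\end{equation}
For $\lambda\ge2$ this is the local smoothing estimate \cite{KPV} combined with
\eqref{transfer}. For $\lambda=1$ it follows from Bernstein's inequality.

\subsection{Weighted norms at one frequency}\label{ss:S}
Let $\lambda\ge\lambda_0$ be dyadic, where $\lambda_0$ is a large dyadic
constant, and put
\[
\mu=\lambda^{1/4}.
\]
Split $P_\lambda=\sum_\e P_{\lambda,\e}$ over $\e\in\{\pm\e_1,\pm\e_2\}$. Here
$P_{\lambda,\e}$ has symbol $p_\e(\xi/\lambda)$, with $p_\e$ smooth and
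supported in $\{\xi\cdot\e\ge\frac14,\ |\xi|\le2\}$. Since $K$ is covariant
under rotations, we may always choose coordinates in which $\e=\e_1$. Set
\[
\Gamma_0=\{\xi_1\ge\lambda/6,\ |\xi|\le3\lambda\},\qquad
\Gamma=\{\xi_1\ge\lambda/8,\ |\xi|\le4\lambda\}.
\]

Call a function \emph{slow} if its frequencies lie in $|\xi|\le2\mu$. A
\emph{test wave} is a slow free wave $v$ with $\|v(0)\|_2\le1$. Its weight is
$\rho_v(t,x_1)=\int|v(t,x_1,y_2)|^2dy_2$. We define norms for solutions, source
terms and potentials by
\begin{gather*}
\|u\|_S=\|u\|_{L^\infty L^2}
+\lambda^{1/2}\sup_{v\text{ test wave}}\|\rho_v^{1/2}u\|_{L^2L^2},\\
\|F\|_N=\sup_{\|u\|_S\le1}\|Fu\|_{L^1L^1},\qquad
\|a\|_W=\lambda\sup_{\|u\|_S\le1}\|au\|_N.
\end{gather*}
These norms are monotone in the absolute value of the function and invariant
under spatial translations. In each of them, therefore,
$\|\nabla h\|\ls\alpha\|h\|$ if $h$ has frequencies in $|\xi|\le\alpha$. Also
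$\|F\|_N\le\|F\|_{L^1L^2}$ and $\|a\|_W\le\lambda\|a\|_{L^\infty L^\infty}$.

\begin{lem}\label{l:W}
Let $v,w$ be test waves.
\begin{enumerate}
\item[(a)] If $k$ is a measure on $\R^2$ with $|k|\le\nu\otimes dz_2$, where
$\nu$ is a measure on $\R$, then $\|k*(v\bar w)\|_W\le\nu(\R)$.
\item[(b)] If $|k(z)|\le(R+|z|)^{-1}$, then
$\|k*(v\bar w)\|_W\ls\log(2+\lambda/R)$.
\item[(c)] $\|K*(v\bar w)\|_W\ls\log\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $|k*(v\bar w)|\le\frac12\int(\rho_v+\rho_w)(t,x_1-z_1)\,d\nu(z_1)$, and
every translate of $\rho_v$ or $\rho_w$ has $W$ norm at most $1$. In (b), apply
(a) to the part of $k$ in $|z_1|\le\lambda$. The rest of $k$ contributes a
function bounded by $\lambda^{-1}$. In (c), replace $K$ by $P_{\le4\mu}K$, and
use \eqref{kernel} and (b) with $R=\mu^{-1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The paradifferential flow}

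We keep the notation of \S\ref{ss:S}. For slow $f\in X$ define
\[
T_fu=\cC(u,f,f)=-2iA^f\cdot\nabla u+V^fu,\qquad
A^f=K*|f|^2,\quad V^f=2iK_j*(\bar f\,\partial_jf).
\]
Both coefficients are real, and $A^f$ is divergence free. The first lemma says
that a field generated by slow functions has short range up to a logarithm, and
that subtracting a gradient removes the logarithm.

\begin{lem}\label{l:phase}
Let $v,w$ be slow, with $\|v\|_X,\|w\|_X\le1$, and let $a=K*(v\bar w)$. Then
$|a|\ls\mu$ and $\|a\|_W\ls\log\lambda$. Moreover, there is
$\vartheta\in C^1([0,1];L^\infty)$, with frequencies in $|\xi|\le4\mu$, such
that
\[
\|\vartheta\|_{L^\infty L^\infty}+\|a-\nabla\vartheta\|_W
+\lambda^{-1}\|\partial_t\vartheta\|_W\ls1.
\]
\end{lem}

\begin{proof}
By \eqref{transfer} it suffices to treat $a=e^{it\tau}K*(v\bar w)$, where $v,w$
are now test waves, with a loss of at most $\ell=\log(2+|\tau|)$. The bounds on
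$a$ follow from \eqref{Kinfty} and Lemma~\ref{l:W}(c).

The bounded function $\Theta(z)=-\frac1{4\pi}\arctan(z_2/z_1)$ jumps across
$z_1=0$, and
\[
\nabla\Theta=K-\tfrac14\sgn(z_2)\,\delta_0(z_1)\,\e_1.
\]
Put $R=\lambda/(1+|\tau|)$ and
\[
\Theta_R(z)=\chi(z/R)\,\Theta(z),\qquad
\vartheta=e^{it\tau}\,\Theta_R*(v\bar w).
\]
Then $|\vartheta|\ls1$, and
$|K-\nabla\Theta_R|\ls\delta_0(z_1)+(R+|z|)^{-1}$. Hence
Lemma~\ref{l:W}(a),(b) gives $\|a-\nabla\vartheta\|_W\ls\ell$. In particular
$\|\nabla\Theta_R*(v\bar w)\|_W\ls\ell+\log\lambda$ for every pair of test
waves. Next,
\[
e^{-it\tau}\partial_t\vartheta=i\tau\,\Theta_R*(v\bar w)
+i\,\partial_j\Theta_R*(\bar w\,\partial_jv-v\,\partial_j\bar w).
\]
Since $|\tau\Theta_R|\ls\lambda R^{-1}\mathbf 1_{|z|\le2R}$, the first term has
$W$ norm $\ls\lambda$ by Lemma~\ref{l:W}(a). Since $\partial_jv/2\mu$ and
$\partial_j\bar w/2\mu$ are, respectively, a test wave and the conjugate of
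one, the second has $W$ norm $\ls\mu(\ell+\log\lambda)\ls\lambda\ell$. Both
terms are also bounded pointwise by $C\lambda\mu$, uniformly in $\tau$, which
justifies differentiating under the integrals from \eqref{transfer}.
\end{proof}

Apply the bound on $\|a\|_W$ to the pairs $v,w$ and $\partial_jv,w$. For slow
$v,w$, and $u$ with frequencies in $\Gamma$, we obtain
\begin{equation}\label{CN}
\|\cC(u,v,w)\|_N\ls\log\lambda\,\|u\|_S\|v\|_X\|w\|_X.
\end{equation}

\begin{prop}\label{p:morawetz}
Let $f$ be slow with $\|f\|_X\le1$, and let $u\in C^1([0,1];L^2)$ have
frequencies in $\Gamma$. Then
\[
\|u\|_S\ls\|u(0)\|_2+\|(\cL-T_f)u\|_N.
\]
\end{prop}

\begin{proof}
Let $F=(\cL-T_f)u$. Then
\[
\partial_t|u|^2+2\,\nabla\cdot\big(\Im(\bar u\nabla u)+A^f|u|^2\big)
=2\Im(\bar uF),
\]
so $\|u\|_{L^\infty L^2}^2\le\|u(0)\|_2^2+2\|u\|_S\|F\|_N$. For a test wave $v$
let $m(t,x_1)=\int_{-\infty}^{x_1}\rho_v(t,y_1)\,dy_1$. We have $0\le m\le1$
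and $\partial_tm=-2\int\Im(\bar v\,\partial_1v)\,dy_2$. With
$U=u(t,x_1,x_2)\,\overline{v(t,x_1,y_2)}$, it follows that
\[
\frac12\frac{d}{dt}\int m|u|^2dx
=\iint\Im(\bar U\,\partial_{x_1}U)\,dx\,dy_2
+\int A^f_1\rho_v|u|^2dx+\int m\Im(\bar uF)\,dx.
\]
The frequency of $U$ in $x_1$ is at least $\lambda/8-2\mu\ge\lambda/16$. By
Plancherel's theorem, the first term on the right is at least
$\frac\lambda{16}\int\rho_v|u|^2dx$. It absorbs the second, because
$|A^f|\ls\mu$ and $\lambda_0$ is large. Integrating in time and taking the
supremum over $v$, we get $\|u\|_S^2\ls\|u(0)\|_2^2+\|u\|_S\|F\|_N$. As the
weights $\rho_v$ are uniformly bounded, $\|u\|_S$ is finite, and the claim
follows.
\end{proof}

The case $f=0$ and \eqref{transfer} give
\begin{equation}\label{XS}
\|u\|_S\ls\|u\|_X\qquad\text{if $u$ has frequencies in $\Gamma$.}
\end{equation}
If $u$ has frequencies in $\Gamma_0$ and $v,w$ are slow, then $\cC(u,v,w)$ has
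frequencies in $\Gamma$. So in \eqref{interp} we need only test it against
functions to which \eqref{XS} applies. By \eqref{CN} and \eqref{crude},
\begin{equation}\label{CY}
\|\cC(u,v,w)\|_Y\ls\lambda^\eps\|u\|_S\|v\|_X\|w\|_X.
\end{equation}

\begin{prop}\label{p:difference}
Let $f,f'$ be slow with $\|f\|_X,\|f'\|_X\le1$, and put
$\delta=(\|f\|_X+\|f'\|_X)\|f'-f\|_X$. Let $u,u'\in C^1([0,1];L^2)$ have
frequencies in $\Gamma_0$, and let $F=(\cL-T_f)u$ and $F'=(\cL-T_{f'})u'$. Then
\[
\|u'-u\|_S\ls\|u'(0)-u(0)\|_2+\|F'-F\|_N+\delta\big(\|u(0)\|_2+\|F\|_N\big).
\]
\end{prop}

\begin{proof}
Let $a=A^{f'}-A^f=K*\big((f'-f)\bar f'+f\,\overline{(f'-f)}\big)$.
Lemma~\ref{l:phase} provides $\vartheta$, with the bounds on $a$ and
$\vartheta$ multiplied by $\delta\le4$. It also gives
$\|V^{f'}-V^f\|_W\ls\delta\mu\log\lambda$.

We compare $u'$ with $\gamma u$, where $\gamma$ is a frequency localized
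substitute for $e^{-i\vartheta}$:
\[
\gamma=(1-i\vartheta/n)^n,\qquad n=\lceil\log\lambda\rceil.
\]
Then $|\gamma-1|\ls\delta$. The frequencies of $\gamma$ lie in
$|\xi|\le4n\mu\le\lambda/24$, so those of $\gamma u$ lie in $\Gamma$. The
function $\gamma_1=(1-i\vartheta/n)^{n-1}$ is $O(1)$, and
\[
\nabla_{t,x}\gamma=-i\gamma_1\nabla_{t,x}\vartheta,\qquad
\nabla\gamma+i\gamma a=i\gamma_1(a-\nabla\vartheta)+\gamma_1\vartheta a/n.
\]
Therefore
\[
\|\nabla\gamma+i\gamma a\|_W\ls\delta,\quad
\|\partial_t\gamma\|_W\ls\delta\lambda,\quad
\|\nabla\gamma\|_W\ls\delta\log\lambda,\quad
\|\Delta\gamma\|_W\ls\delta n\mu\log\lambda.
\]
Now compute
\[
(\cL-T_{f'})(\gamma u)=\gamma F+2(\nabla\gamma+i\gamma a)\cdot\nabla u
+\big(i\partial_t\gamma+\Delta\gamma+2iA^{f'}\!\cdot\nabla\gamma
-\gamma(V^{f'}-V^f)\big)u.
\]
The coefficient of $u$ has $W$ norm $\ls\delta\lambda$, so the last two terms
have $N$ norm $\ls\delta\|u\|_S$. Apply Proposition~\ref{p:morawetz} to
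$u'-\gamma u$ and to $u$, and use $|\gamma-1|\ls\delta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cubic terms}

Let $(|z|,\omega)$ be polar coordinates for $z\in\R^2$, and put
$G=|z|^{-1}|\partial_\omega|^{1/2}$.

\begin{lem}\label{l:angular}
$\int_\R\|Ge^{it\Delta}f\|_2^2\,dt\le\frac\pi2\|f\|_2^2$.
\end{lem}

\begin{proof}
Angular modes are orthogonal on both sides, and $G$ annihilates the radial one.
So we may assume that, with $\mathsf J_m$ the Bessel function of order $m\ne0$,
\[
e^{it\Delta}f=e^{im\omega}\int_0^\infty e^{-it\varrho^2}\,
\mathsf J_m(|z|\varrho)\,h(\varrho)\,\varrho\,d\varrho,\qquad
\|f\|_2^2=2\pi\int_0^\infty|h|^2\varrho\,d\varrho.
\]
Plancherel's theorem in $t$ gives
$\int_\R|e^{it\Delta}f(z)|^2dt
=\pi\int_0^\infty\mathsf J_m(|z|\varrho)^2|h|^2\varrho\,d\varrho$.
Multiply by $|m|\,|z|^{-2}$, integrate in $z$, and use
$\int_0^\infty\mathsf J_m(y)^2\,dy/y=1/(2|m|)$ \cite[\S13.42]{Wa}.
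\end{proof}

\begin{prop}\label{p:cubic}
For $u_1,u_2,u_3\in C^1([0,1];H^\infty)$,
\[
\|\cC(u_1,u_2,u_3)\|_Y\ls\|u_1\|_{X^\eps}\|u_2\|_{X^\eps}\|u_3\|_{X^\eps}.
\]
\end{prop}

\begin{proof}
First let $u_1,\dots,u_4$ be free waves with bounded frequencies. Put
$U=u_1(x)u_2(y)$ and $U'=u_4(x)u_3(y)$, and use the coordinates $z=x-y$,
$Z=(x+y)/2$. By \eqref{C},
\[
\langle\cC(u_1,u_2,u_3),u_4\rangle
=-2i\iint K(x-y)\cdot(\nabla_x-\nabla_y)U\;\overline{U'}\,dx\,dy
=\frac i\pi\iint\frac{\partial_\omega U}{|z|^2}\,\overline{U'}\,dz\,dZ.
\]
The integrals converge absolutely. Expanding in Fourier series in $\omega$
bounds the last one by $\|GU\|_{L^2(\R^4)}\|GU'\|_{L^2(\R^4)}$.

Both $U$ and $U'$ evolve under $e^{2it\Delta_z}e^{it\Delta_Z/2}$. The second
factor is unitary and commutes with $G$. So Lemma~\ref{l:angular}, applied for
each $Z$, gives
\[
\int_\R|\langle\cC(u_1,u_2,u_3),u_4\rangle|\,dt\ls\prod_{j=1}^4\|u_j(0)\|_2.
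\]
The left side does not change when $u_j$ is multiplied by $e^{it\tau_j}$. By
\eqref{transfer}, the integral over $[0,1]$ is thus $\ls\prod_j\|u_j\|_X$ for
all $u_j\in X$ with bounded frequencies. Now \eqref{interp} and \eqref{crude}
yield
\[
\|\cC(P_{\lambda_1}u_1,P_{\lambda_2}u_2,P_{\lambda_3}u_3)\|_Y
\ls(\max_j\lambda_j)^{4\eps/5}\prod_{j=1}^3\lambda_j^{-\eps}\|u_j\|_{X^\eps},
\]
and this is summable.
\end{proof}

The proposition shows that everything except the paradifferential term gains
regularity. For $P=P_{\lambda,\e}$ with $\lambda\ge\lambda_0$, define
\[
\cR(u_1,u_2,u_3)=P\,\cC(u_1,u_2,u_3)-\cC(Pu_1,P_{\le\mu}u_2,P_{\le\mu}u_3).
\]
This function has frequencies in $\Gamma_0$.

\begin{lem}\label{l:remainder}
Let $r\ge\sigma$. If $u_j\in C^1([0,1];H^\infty)$ satisfy
$\|u_j\|_{E^\sigma}\le1$ and $\|u_j\|_{E^r}\le M$, then
$\|\cR(u_1,u_2,u_3)\|_Y\ls M\lambda^{-r-\eps}$.
\end{lem}

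\begin{proof}
Write $u_j=u_j^\lo+u_j^\md+u_j^\hi$, where $u_j^\lo=P_{\le\mu}u_j$ and
$u_j^\hi=u_j-P_{\le\lambda/32}u_j$. All pieces are $O(1)$ in $X^\eps$, and
\[
\|u_j^\hi\|_{X^\eps}\ls M\lambda^{2\eps-r},\qquad
\|u_j^\md\|_{X^\eps}+\|u_j^\hi\|_{X^\eps}\ls\mu^{2\eps-\sigma}\le\lambda^{-3\eps}.
\]
Expand $P\,\cC(u_1,u_2,u_3)$. Terms with no high factor vanish.
Proposition~\ref{p:cubic} handles the terms in which one factor is high and
another is not low. Three terms remain, each with one high and two low factors.

Suppose that the high factor is the second or third. Then both convolutions in
\eqref{C} act on functions with frequencies $\gtrsim\lambda$, and so gain
$\lambda^{-1}$ in $L^2$. By \eqref{null}, the derivative can always be put on a
low factor. Bernstein's inequality for the two low factors bounds the term in
$L^\infty L^2$ by $C\lambda^{-1}\mu^3M\lambda^{-r}=CM\lambda^{-r-1/4}$.

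Suppose that the high factor is the first. Let $k$ be the kernel of $P$, and
let $\mathsf t_h$ be translation by $h$. Since $Pu_1=Pu_1^\hi$, this term
combines with the second term of $\cR$ to give
\[
\int k(h)\Big(\cC(\mathsf t_hu_1^\hi,\mathsf t_hu_2^\lo,\mathsf t_hu_3^\lo)
-\cC(\mathsf t_hu_1^\hi,u_2^\lo,u_3^\lo)\Big)dh.
\]
We have $\|\mathsf t_hu_j^\lo-u_j^\lo\|_{X^\eps}\ls\mu|h|$ and
$\int|h||k(h)|\,dh\ls\lambda^{-1}$. Proposition~\ref{p:cubic} therefore gives
the bound $CM\lambda^{2\eps-r-3/4}$, which suffices.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quintic terms}

The terms in $\cQ$ need only an estimate at fixed time. For $r>0$ and
$\kappa,M\ge1$ put
\[
[f]=\|f\|_2+\kappa^{-1}\|f\|_\infty+M^{-1}\|f\|_{H^r}.
\]

\begin{lem}\label{l:fixed}
Suppose that $[f_1],[f_2],[f_3]\le1$, and let $V=K*(f_1f_2)$. Then, uniformly
in $\kappa$ and $M$,
\[
\|V\|_\infty\ls\kappa,\qquad
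\sum_{\alpha\ge2}\alpha^{2r}\|P_\alpha V\|_2^2\ls M^2,\qquad
[Vf_3]\ls\kappa,\qquad [f_1f_2f_3]\ls\kappa^2.
\]
\end{lem}

\begin{proof}
The first bound is \eqref{Kinfty}. For $\alpha\ge2$, Bernstein's inequality
gives $\|P_\alpha V\|_2\ls\|P_\alpha(f_1f_2)\|_1$, so the second follows from
\eqref{products}. Thus $\|P_1V\|_{\Lambda^{r+1}}\ls\kappa$, while $V-P_1V$ is
$O(\kappa)$ in $L^\infty$ and $O(M)$ in $H^r$. By \eqref{products},
$\|Vf_3\|_{H^r}\ls\kappa M$ and $\|f_1f_2f_3\|_{H^r}\ls\kappa^2M$. The $L^2$
and $L^\infty$ parts of the last two claims are immediate.
\end{proof}

\begin{cor}\label{c:quintic}
Let $\eta\le1$ and $r\ge\sigma$. Then
\begin{align*}
\|\cQ(\phi)\|_{L^{q/2}H^r}&\ls\eta^2\|\phi\|_{E^r}
&&\text{if }\|\phi\|_{E^\sigma}\le\eta,\\
\|\cQ(\phi')-\cQ(\phi)\|_{L^{q/2}H^s}&\ls\eta^2\|\phi'-\phi\|_{E^s}
&&\text{if }\|\phi\|_{E^s},\|\phi'\|_{E^s}\le\eta.
\end{align*}
\end{cor}

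\begin{proof}
Let $B_j(f_1,f_2,f_3)=(K_j*(f_1f_2))f_3$. Then
$A_j\phi=B_j(\phi,\bar\phi,\phi)$ and
\[
\cQ(\phi)=B_j(\phi,\bar\phi,A_j\phi)-2B_j(A_j\phi,\bar\phi,\phi)-g|\phi|^2\phi.
\]
Regard each term as a real multilinear form, with inputs $u_l$ satisfying
$\|u_l\|_{E^\sigma}\le1$ and $\|u_l\|_{E^r}\le M$. Take
$\kappa(t)=1+\sum_l\|u_l(t)\|_\infty$, so that $\|\kappa\|_{L^q}\ls1$ by
\eqref{strichartz}. One or two applications of Lemma~\ref{l:fixed} bound each
form in $H^r$ by $C\kappa(t)^2M$, and hence in $L^{q/2}H^r$ by $CM$.

For the first claim, normalize $\phi$ in $E^\sigma$ and take
$M=\|\phi\|_{E^r}/\|\phi\|_{E^\sigma}$. For the second, expand the difference,
normalize the inputs in $E^s$, and take $r=s$ and $M=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates on $\theta$}

For $\phi\in C^1([0,1];H^\infty)$, let $\theta[\phi]$ be defined by
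\eqref{theta} and \eqref{At}.

\begin{prop}\label{p:theta}
If $\|\phi\|_{E^s},\|\phi'\|_{E^s}\le1$, then
$\|\theta[\phi']-\theta[\phi]\|_{L^\infty\Lambda^{s+\eps}}
\ls\|\phi'-\phi\|_{E^s}$.
\end{prop}

\begin{proof}
The two terms of \eqref{At} give a bilinear and a quadrilinear form. It
suffices to bound their $P_\alpha$ pieces pointwise by $C\alpha^{-s-\eps}$,
when all inputs have norm at most $1$ in $E^s$.

Consider the bilinear form. Let $u$ be as in \eqref{locsm}. Sum \eqref{locsm}
over dyadic $R$ between $\alpha^{-1}$ and $\lambda$, and use the $L^2$ norm of
$u$ in the region $|y-x|>\lambda$. This gives
\begin{equation}\label{logsm}
\int_0^1\!\!\int\min(\alpha,|x-y|^{-1})\,|u(t,y)|^2\,dy\,dt
\ls\lambda^{-1}\log(2\alpha\lambda)\,\|u\|_X^2.
\end{equation}
Decompose the two inputs dyadically, and let $\nu\le\lambda$ be the two
frequencies. Only $\lambda\gtrsim\alpha$ contributes. By \eqref{null} we may
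put the derivative on the factor with frequency $\nu$. Then \eqref{kernel}, the
Cauchy-Schwarz inequality and \eqref{logsm} bound this contribution by a
constant times
\[
\log(2\lambda)\,(\nu/\lambda)^{1/2}(\lambda\nu)^{\eps-s}
\le\log(2\lambda)\,\lambda^{-s-9\eps}\nu^{11\eps-s}.
\]
Since $s\ge20\eps$, the sum over $\nu\ge1$ and $\lambda\gtrsim\alpha$ is
$\ls\alpha^{-s-\eps}$.

The quadrilinear form is the heat integral of
$V=K_j*\big(B_j(u_1,\bar u_2,u_3)\bar u_4\big)$. Take $\kappa(t)$ as in the
proof of Corollary~\ref{c:quintic}, with $r=s$ and $M=1$. Lemma~\ref{l:fixed}
gives $\|V\|_\infty\ls\kappa^2$, which settles $\alpha=1$. For $\alpha\ge2$ it
gives $\|P_\alpha V\|_2\ls\alpha^{-s}\kappa$. By the Bernstein and H\"older
inequalities,
\[
\Big\|\int_0^te^{(t-t')\Delta}P_\alpha V\,dt'\Big\|_\infty
\ls\alpha^{1-s}\int_0^te^{-(t-t')\alpha^2/4}\kappa(t')\,dt'
\ls\alpha^{-s-1+2/q}=\alpha^{-s-2\eps}.\qedhere
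\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

\begin{prop}\label{p:apriori}
Let $\phi,\phi'$ be smooth solutions of \eqref{eq} on $[0,1]$, and let
$\eta\le1$.
\begin{enumerate}
\item[(a)] If $\|\phi\|_{E^\sigma}\le\eta$ and $r\ge\sigma$, then
$\|\phi\|_{E^r}\ls\|\phi(0)\|_{H^r}+\eta^2\|\phi\|_{E^r}$.
\item[(b)] If $\|\phi\|_{E^s},\|\phi'\|_{E^s}\le\eta$, then
$\|\phi'-\phi\|_{E^s}\ls\|\phi'(0)-\phi(0)\|_{H^s}+\eta^2\|\phi'-\phi\|_{E^s}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $P_{\le\lambda_0/2}\phi$, both bounds follow from \eqref{duhamel},
\eqref{strichartz}, Proposition~\ref{p:cubic} and Corollary~\ref{c:quintic}.
So let $P=P_{\lambda,\e}$ with $\lambda\ge\lambda_0$, and put $u=P\phi$ and
$f=P_{\le\mu}\phi$. Then
\begin{equation}\label{para}
\cL u=T_fu+\cR+P\cQ,\qquad \cR=\cR(\phi,\phi,\phi),\quad\cQ=\cQ(\phi).
\end{equation}
Let $y$ solve $\cL y=\cR$ with $y(0)=0$. Both $u$ and $y$ have frequencies in
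$\Gamma_0$, and
\[
F:=(\cL-T_f)(u-y)=T_fy+P\cQ.
\]
Below, $c_\lambda$ denotes various sequences of size $O(1)$ in $\ell^2$.

(a) Put $m=\eta^2\|\phi\|_{E^r}$. Lemma~\ref{l:remainder}, normalized as in
Corollary~\ref{c:quintic}, together with \eqref{duhamel} and \eqref{XS} gives
\[
\|y\|_S+\|\cR\|_Y\ls m\lambda^{-r-\eps}.
\]
Since $q/2\le2$, Corollary~\ref{c:quintic} and Minkowski's inequality give
$\|P\cQ\|_{L^{q/2}L^2}\ls m\lambda^{-r}c_\lambda$. The factor $\lambda^{-\eps}$
absorbs the logarithm in \eqref{CN}, so $\|F\|_N\ls m\lambda^{-r}c_\lambda$.
Proposition~\ref{p:morawetz}, applied to $u-y$, now bounds $\|u\|_S$. Inserting
that bound into \eqref{para} by means of \eqref{CY}, and using \eqref{duhamel}
and \eqref{strichartz}, we reach
\begin{equation}\label{dyadic}
\|u\|_S+\lambda^{-\eps}\|u\|_X\ls\|u(0)\|_2+m\lambda^{-r}c_\lambda.
\end{equation}
Multiply by $\lambda^r$ and take the $\ell^2$ norm in $\lambda$ and $\e$.

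(b) Put $d=\|\phi'-\phi\|_{E^s}$, and mark the objects associated with $\phi'$
by primes. By multilinearity, the estimates just used give
\[
\|y'-y\|_S+\|\cR'-\cR\|_Y\ls\eta^2d\,\lambda^{-s-\eps},\qquad
\|P(\cQ'-\cQ)\|_{L^{q/2}L^2}+\|F'-F\|_N\ls\eta^2d\,\lambda^{-s}c_\lambda.
\]
The proof of (a) also shows that
$\|u(0)\|_2+\|F\|_N+\|u\|_S\ls\eta\lambda^{-s}c_\lambda$. Apply
Proposition~\ref{p:difference} to $u-y$ and $u'-y'$, with $\delta\ls\eta d$, to
obtain
\[
\|u'-u\|_S\ls\|u'(0)-u(0)\|_2+\eta^2d\,\lambda^{-s}c_\lambda.
\]
By \eqref{CY},
$\|T_{f'}u'-T_fu\|_Y\ls\lambda^\eps\big(\|u'-u\|_S+\eta d\,\|u\|_S\big)$.
Subtracting the two equations \eqref{para} therefore gives \eqref{dyadic} for
$u'-u$, with $r=s$ and $m=\eta^2d$. Sum as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose $\eta$ so small that the last terms in Proposition~\ref{p:apriori} can be
absorbed, in (b) and in (a) for $r=\sigma,s,3$. Then every smooth Coulomb
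solution on $[0,1]$ with $\|\phi\|_{E^\sigma}\le\eta$ satisfies
\begin{equation}\label{bounds}
\|\phi\|_{E^r}\le C\|\phi(0)\|_{H^r},\qquad r=\sigma,s,3.
\end{equation}
Let $\eta_0=\eta/(2C)$, and let $\phi_0\in H^\infty$ with
$\|\phi_0\|_{H^s}<\eta_0$.

Let $I$ be the set of $\beta\in[0,1]$ for which the solution of \eqref{eq} with
data $\beta\phi_0$ exists on $[0,1]$ and has $E^\sigma$ norm at most $\eta$.
Clearly $0\in I$. For $\beta\in I$ that norm is at most $\eta/2$ by
\eqref{bounds}. Since $C^1([0,1];H^\infty)$ embeds continuously in $E^\sigma$,
Lemma~\ref{l:smooth} shows that $I$ is open.

Now let $\beta$ lie in the closure of $I$. By continuous dependence and
\eqref{bounds}, its solution is bounded in $H^3$ for $t<\min(T^*,1)$. Hence
$T^*>1$, and continuous dependence gives $\beta\in I$. Thus $I=[0,1]$.

So smooth data in the ball have smooth Coulomb solutions on $[0,1]$, and
$\|\phi\|_{E^s}\le\eta$ by \eqref{bounds}. For two such solutions,
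Proposition~\ref{p:apriori}(b) gives
\[
\|\phi'-\phi\|_{E^s}\ls\|\phi_0'-\phi_0\|_{H^s}.
\]

By Lemmas~\ref{l:gauge} and~\ref{l:smooth}, the heat gauge problem with data
$\phi_0$ has exactly one smooth solution, and its scalar field is
$e^{-i\theta[\phi]}\phi$. Proposition~\ref{p:theta} and $\theta[0]=0$ show that
$\theta[\phi](t)$ stays in a bounded subset of the Banach algebra
$\Lambda^{s+\eps}$, where the exponential is Lipschitz. By \eqref{products},
\[
\big\|e^{-i\theta[\phi']}\phi'-e^{-i\theta[\phi]}\phi\big\|_{L^\infty H^s}
\ls\|\phi'-\phi\|_{E^s}\ls\|\phi_0'-\phi_0\|_{H^s}.
\]
Smooth data are dense in the ball. In either gauge, the solution map therefore
has a unique Lipschitz extension with values in $C([0,1];H^s)$, and smooth
solutions converge to it whenever their data converge.

Along such a sequence $\theta$ converges uniformly, and $K*|\phi|^2$ converges
in $C([0,1];L^1+L^\infty)$. The pair $(A_t,A_x)$ equals
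$(\Delta\theta,\,K*|\phi|^2+\nabla\theta)$ in the heat gauge, and
$(\Delta\theta-\partial_t\theta,\,K*|\phi|^2)$ in the Coulomb gauge. In both
cases it converges in the sense of distributions.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
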